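# Minimax estimation of the jump coefficient of a jump diffusion with unknown Lévy measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jump diffusion is sampled with a step $\Delta\to0$ over a time span $T$, which may stay bounded. We find the minimax rate for its jump coefficient $\xi$ when the drift, the volatility and the Lévy measure are all unknown. The Lévy measure need not be symmetric, absolutely continuous or close to a stable one. If $\xi$ has smoothness $s$ and the number of jumps larger than $z$ is of order $z^{-\beta}$, the rate is $N^{-s/(2s+1)}$ with $N=T(\Delta\ln(1/\Delta))^{-\beta/2}$. A penalised estimator attains it adaptively, without any ergodicity, and we locate the sampling step at which this rate breaks down. For a given Lévy measure, the rate is not determined by $\beta$. With atoms at all scales it becomes $(T\Delta^{-\beta/2})^{-s/(\beta s+1)}$, and no Lévy measure with the same activity does better.

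## 1 Introduction

Let $X$ solve

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\xi(X_{t^-})\,dL_t, \tag{1}$$

where $W$ is a Brownian motion, $L$ is a centred pure jump Lévy process with Lévy measure $\nu$, and $X_0$, $W$, $L$ are independent. We observe $x_k=X_{k\Delta}$ for $0\le k\le n$, where $\Delta\to0$ and $T=n\Delta\ge1$. We want to estimate $\xi$ on $A=[-1,1]$. Since $(c\xi,L/c)$ and $(\xi,L)$ define the same process, the identifiable object is $\theta=\ln\xi$ up to an additive constant.

Schmisser (2014) built adaptive estimators of $b$ in this model, and pointed out that no minimax rate was known for $b$, $\sigma$ or $\xi$. Non-parametric estimators of $\xi^2$ are given by Bandi and Nguyen (2003), Schmisser (2019) and Park and Wang (2021). They rely on squared increments and need a growing time span. For smoothness $s$, the rate of Schmisser (2019) is $T^{-s/(2s+1)}$.

Faster rates are known for *stable-like* jumps of index $\beta$. Aït-Sahalia and Jacod (2008) computed the Fisher information for the scale of a stable process added to a Brownian motion. Finite-dimensional jump parameters are estimated at optimal or nearly optimal rates by Bull (2016), Mies (2020) and Bayraktar and Clément (2025). For a state-dependent stable-like kernel, Mies (2021) obtains the rate $\sqrt{Th}\,\Delta^{-\beta/8}$ with bandwidth $h$, and conjectures that it is not optimal. All these methods use the power form of $\nu$ at the origin.

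We assume no such form. Set

$$H(z)=\nu(\{y:|y|\ge z\}),\qquad \ell=\ln(1/\Delta),\qquad N=T\,H(\sqrt{\Delta\ell}).$$

Thus $N$ is the expected number of jumps that stand out from the Brownian noise.

First, we construct a penalised estimator which satisfies an oracle inequality with sample size $N$ (Theorem 1). It converges at the rate $N^{-s/(2s+1)}$ without knowledge of $s$ or $H$. This rate cannot be improved, even by a logarithm (Theorem 5). When $H(z)\asymp z^{-\beta}$, the rate breaks down at the sampling step given by $n\Delta^{s+(3-\beta)/2}\approx1$.

Second, we show that $N^{-s/(2s+1)}$ is the rate of the *worst* Lévy measures with a given tail. We also find the rate of the *best* ones. It is polynomially faster, and it is reached when $\nu$ has atoms at all scales (Theorems 4 and 5).

Several ingredients are borrowed. The extrapolation weights are those of Bull (2016). We combine them with a Gaussian deconvolution, which lets us use the threshold $\sqrt{\Delta\ell}$ instead of a larger power of $\Delta$. The contrast is inspired by extremal quantile regression (Chernozhukov 2005), and the penalty is a code length as in Barron and Cover (1991). Exponents of the form $s/(\beta s+1)$ are known in regression with irregular errors (Jirak, Meister and Reiß 2014). The lower bounds use a perturbation series as in Wang (2015), and a coupling by change of measure as in Arnaudon, Thalmaier and Wang (2006).

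Section 2 lists the assumptions. The two estimators are studied in Sections 3 and 4, and Section 5 contains the lower bounds and examples. The proofs are in Sections 6 and 7.

## 2 Assumptions

### 2.1 Assumptions on the model

Fix $K\ge2$ and $0<\beta_1\le\beta_0<2$. For $s>0$, let $m$ be the largest integer smaller than $s$. The $C^s$-norm of $h$ is the maximum of $\|h\|_\infty,\dots,\|h^{(m)}\|_\infty$ and of the $(s-m)$-Hölder constant of $h^{(m)}$.

**A1.** *The functions $b,\sigma,\xi$ are $K$-Lipschitz, $|b(0)|\le K$, $0\le\sigma\le K$ and $K^{-1}\le\xi\le K$.*

**A2.** *We have $\int z^2\nu(dz)\le K$, $H(1)\ge K^{-1}$ and, for $0<z\le z'\le1$,*

$$K^{-1}(z'/z)^{\beta_1}\le H(z)/H(z')\le K(z'/z)^{\beta_0}.$$

**A3($p$).** *The $C^p(\mathbb R)$-norms of $\sigma$ and $\xi$ are at most $K$. If $p>2$, so is the $C^{p-2}(\mathbb R)$-norm of $b'$.*

Here $p\ge1$, and A3(1) follows from A1. The scaling condition in A2 holds whenever $H(z)\asymp z^{-\beta}$ on $]0,1]$ with $0<\beta<2$, and $\beta$ is then the Blumenthal–Getoor index. The process is not assumed to be stationary or recurrent.

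The constants $c,C$ depend only on $K,\beta_0,\beta_1$ and on the fixed parameters $s,p,\delta$, unless otherwise stated. All bounds are meant for $\Delta$ small enough.

### 2.2 Approximation sets and risks

Let $\mathcal T$ be a countable set of measurable functions $A\to[-K,K]$, with weights $w(h)$ such that $\sum_{h\in\mathcal T}e^{-w(h)}\le1$.

For $s\ge1$, let $\mathcal H_s$ be the ball of radius $K$ in $C^s(A)$. By Kolmogorov and Tikhomirov (1959), it has uniform $\varepsilon$-nets of log-cardinality at most $C\varepsilon^{-1/s}$, with $C$ bounded for bounded $s$. For integers $i\ge j\ge1$, take a minimal $2^{-j}$-net $\mathcal T_{i,j}$ of $2\mathcal H_{i/j}$, truncated to $[-K,K]$, and give its elements the weight $\ln|\mathcal T_{i,j}|+i+j$. We call the union of these nets the *Hölder family*.

As in Schmisser (2014), the risk is empirical. We set

$$\|h\|_n^2=\frac1n\sum_{k<n}h^2(x_k)\mathbf 1_{x_k\in A},\qquad \|h\|_{n,*}=\min_{c\in\mathbb R}\|h-c\|_n .$$

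For $\pi\in\,]0,1[$, we also use the error outside a proportion $\pi$ of the design:

$$|h|_{n,\pi}=\inf\big\{a\ge0:\ \exists c,\ \#\{k<n:\ x_k\in A,\ |h(x_k)-c|>a\}\le\pi n\big\}.$$

Markov's inequality gives $\pi|h|_{n,\pi}^2\le\|h\|_{n,*}^2$.

## 3 Estimation of the jump coefficient

Fix $p\ge1$ and $0<\delta\le(2-\beta_0)/8$. Set $M=\lceil2(p+1)/\delta\rceil$ and $R=2(2K)^{1/\beta_1}$. We use one of two smoothing scales $\varrho$:

- **(a)** $\varrho^2=2e^{4K}K^2M\Delta$. In this case we require $p\le2$.
- **(b)** $\varrho=\Delta^{1/2-\delta}$. In this case we require $\int|z|^{2M+2}\nu(dz)\le K$.

The threshold is $u=10e^{2K}\sqrt{p+1}\,\varrho\sqrt\ell$. Let $g_0(y)=\min\{1,(|y|-u)_+/(Ru)\}$. For $|\tau|\le2K$, $0\le v\le K^2$ and $0\le t\le M\Delta$, define

$$\psi_{\tau,v}(t,y)=\mathbb E\,g_0\Big(e^{-\tau}y+\sqrt{\varrho^2-e^{-2\tau}vt}\;Z\Big),\qquad Z\sim\mathcal N(0,1).$$

This is a smoothed indicator of exceeding $e^\tau u$, from which a Gaussian variance $vt$ has been removed. It satisfies

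$$\partial_t\psi+\tfrac v2\,\partial_y^2\psi=0. \tag{2}$$

A rough value of $\sigma^2(x_k)$ is enough for $v$. Cut $A$ into $\lceil\Delta^{-\delta/2}\rceil$ equal intervals and set $m_0=\lceil\Delta^{-2\delta}\rceil$. Suppose that at least $m_0$ indices $j<k$ have $x_j$ in the same interval as $x_k$. Let $\hat c$ be the mean of $\cos((x_{j+1}-x_j)/\sqrt\Delta)$ over the first $m_0$ of them, and set $v_k=-2\ln\max(\hat c,e^{-K^2/2})$. If there are fewer such indices, set $v_k=0$.

We then combine $M$ time lags:

$$U_k(\tau)=\sum_{i=1}^M a_i\,\psi_{\tau,v_k}(i\Delta,\,x_{k+i}-x_k),\qquad a_i=\frac{(-1)^{i+1}}{i}\binom Mi .$$

These weights satisfy

$$\sum_i a_i\,i=1,\qquad \sum_i a_i\,i^j=0\quad(2\le j\le M). \tag{3}$$

Let $\mathcal I=\{k\le n-M:\ x_k\in A\}$, and let $\bar h$ be the mean of $h(x_k)$ over $\mathcal I$. The contrast and the estimator are

$$\gamma_n(h)=-\frac1n\sum_{k\in\mathcal I}\int_0^{h(x_k)-\bar h}U_k(\tau)\,d\tau,\qquad \hat\theta=\arg\min_{h\in\mathcal T}\Big\{\gamma_n(h)+\kappa\frac{w(h)}n\Big\}.$$

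The minimum exists because $\gamma_n$ is bounded and the sets $\{w\le C\}$ are finite.

The idea is that $U_k(\tau)$ has conditional mean close to $\Delta G(\theta(x_k)-\tau)$, where $G$ is increasing and depends on $\nu$ but not on $x_k$. The mean of the contrast is then convex. By Jensen's inequality, it is smallest when $h-\theta$ is constant, whatever $G$ may be.

**Theorem 1 (Oracle inequality).** *Assume A1, A2 and A3($p$), and set $N_u=TH(u)$. There is a constant $\kappa_0$ such that, for $\kappa\ge\kappa_0$ and for both tunings,*

$$\mathbb E\|\hat\theta-\theta\|_{n,*}^2\le C\inf_{h\in\mathcal T}\Big\{\mathbb E\|h-\theta\|_{n,*}^2+\kappa\frac{w(h)}{N_u}\Big\}+C\Big(\frac{\ln N_u}{N_u}+\Delta^{p(1-3\delta)}\Big).$$

The penalty does not involve $H$, although the bound does.

**Corollary 2.** *Take $\kappa=\kappa_0$ and the Hölder family. For every $s\ge1$ such that $\theta\in\mathcal H_s$, tuning (a) gives*

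$$\mathbb E\|\hat\theta-\theta\|_{n,*}^2\le C\big(N^{-2s/(2s+1)}+\Delta^{p(1-3\delta)}\big).$$

*With tuning (b), the same bound holds with the first term multiplied by $\Delta^{-2\delta}$.*

In particular, $\hat\theta$ is consistent on a fixed time span.

Schmisser (2014, 2019) fixes the constant by requiring $\int z^2\nu(dz)=1$. Under this normalisation, set

$$\hat\xi^2=e^{2\hat\theta}\ \frac{\sum_k S_k}{\sum_k e^{2\hat\theta(x_k)}},\qquad S_k=\frac{((x_{k+1}-x_k)^2-u^2)_+}{\Delta},$$

where the sums run over the $k<n$ such that $x_k\in A$. Let $\Omega_\pi$ be the event that there are at least $\pi n$ such indices.

**Proposition 3.** *Assume moreover that $\int z^2\nu(dz)=1$ and $\int z^4\nu(dz)\le K$. Then*

$$\mathbb E\big[\|\hat\xi^2-\xi^2\|_n^2\mathbf 1_{\Omega_\pi}\big]\le C_\pi\Big(\mathbb E\|\hat\theta-\theta\|_{n,*}^2+\frac1T+\Delta+u^4H^2(u)\Big).$$

If $\Delta$ is a small enough power of $1/T$, the risk of the whole function $\xi^2$ is therefore of the parametric order $1/T$, instead of $T^{-2s/(2s+1)}$.

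## 4 Estimation when the Lévy measure has atoms

**A4.** *For every $z\in\,]0,1]$ there is $z_0\in[z,1]$ such that $\nu(\{-z_0,z_0\})\ge H(z)/K$.*

Let $\varepsilon_n$ satisfy

$$K^{-1}\le T\,\varepsilon_n^{1/s}\,H(\sqrt\Delta/\varepsilon_n)\le K,\qquad \varepsilon_n/\sqrt\Delta\to\infty. \tag{4}$$

If $H(z)\asymp z^{-\beta}$, this means that $\varepsilon_n\asymp(T\Delta^{-\beta/2})^{-s/(\beta s+1)}$ and $T\Delta^{1/(2s)}\to0$. In general, A2 and (4) imply that $\varepsilon_n$ is bounded by a positive power of $\Delta$.

Fix $\pi\in\,]0,1[$ and constants $C_1,C_2$. Set $\varepsilon=C_2\varepsilon_n$ and $z_*=e^{5K}C_1\sqrt\Delta/\varepsilon$. Let $\mathcal N\subset\mathcal H_s$ be a minimal $\varepsilon$-net of $\mathcal H_s$. Consider the sets

$$B=\{x\in A:\ h'(x)-h''(x)\ge j\varepsilon\},\qquad h',h''\in\mathcal N,\ j\in\mathbb Z.$$

Call $B$ admissible if $n_B=\#\{k<n:x_k\in B\}\ge\pi n/2$. In that case, set

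$$F_B(h,c)=\frac1{n_B}\#\{k<n:\ x_k\in B,\ \ln|x_{k+1}-x_k|-h(x_k)\ge c\}.$$

The second estimator makes the tails of the residuals as homogeneous as possible over the state space:

$$\tilde\theta=\arg\min_{h\in\mathcal N}\Gamma(h),\qquad \Gamma(h)=\max_{B,B',c}\big[F_B(h,c+4\varepsilon)-F_{B'}(h,c)\big].$$

The maximum is over admissible $B,B'$ and $c\in\varepsilon\mathbb Z\cap[\ln z_*-3K,\,3K]$. If no set is admissible, we set $\Gamma=0$.

**Theorem 4.** *For every $\pi$ there are $C_1,C_2$ such that, uniformly over the models satisfying A1, A2, A4, (4) and $\theta\in\mathcal H_s$,*

$$\mathbb P\big(|\tilde\theta-\theta|_{n,\pi}>10\,C_2\,\varepsilon_n\big)\to0 .$$

The estimator uses $s$ and the order of $H$, but not the positions of the atoms.

## 5 Lower bounds and examples

### 5.1 Lower bounds

The lower bounds hold even when everything except $\xi$ is known. Take $b(x)=-x$, $\sigma=1$, $X_0=0$ and a given $\nu$ satisfying A2. Let $\Theta_s$ be the set of functions $\theta$ that vanish outside $A$, belong to $\mathcal H_s$, and are such that $\xi=e^\theta$ satisfies A1 and A3($s$). We call $e_n$ a *lower rate* if, for some $\pi,c>0$,

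$$\liminf\ \inf_{\check\theta}\ \sup_{\theta\in\Theta_s}\mathbb P\big(|\check\theta-\theta|_{n,\pi}\ge c\,e_n\big)\ge c,$$

where the infimum is over all estimators. The minimax value of $\mathbb E\|\check\theta-\theta\|^2_{n,*}$ is then at least $c'e_n^2$.

**A5.** *The measure $\nu$ has an even density $f$, which is non-increasing and $C^2$ on $]0,\infty[$, with $|zf'(z)|+|z^2f''(z)|\le Kf(z)$.*

**Theorem 5.** *Let $s\ge1$.*

1. *Under A5, $N^{-s/(2s+1)}$ is a lower rate.*
2. *Under A5, for each $\alpha\in\,]0,1]$ there is $\alpha'>0$ such that $\Delta^{-\alpha'}N^{-s/(2s+1)}$ is a lower rate whenever $N^{1/(2s+1)}\ge\Delta^{-1/2-\alpha}$.*
3. *For every $\nu$, a sequence $\varepsilon_n$ satisfying (4) is a lower rate.*

### 5.2 Examples

**Model 1: unknown Lévy measure of index $\beta$.** Consider all the models satisfying A1, A2, A3($s$), $\theta\in\mathcal H_s$ and $K^{-1}\le z^\beta H(z)\le K$ on $]0,1]$, where $\beta_1\le\beta\le\beta_0$. For any $q\ge2$ and $K$ large enough, this class contains the density $f(z)=|z|^{-1-\beta}(1+|z|)^{-q-1}$. This density satisfies A5 and has a finite moment of order $q$.

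Here $N\asymp n\Delta^{1-\beta/2}\ell^{-\beta/2}$. Let $\Delta=n^{-\gamma}$ with $0<\gamma\le1$, and set

$$\gamma_s=\frac2{2s+3-\beta},\qquad \gamma_s'=\max\Big(\gamma_s,\ \frac1{3+1/s-\beta/2}\Big).$$

We have $\gamma_s'=\gamma_s$ for $s\le2$, and $\gamma_s'<1/2$ for $s\ge2$. Apply Corollary 2 with $\delta$ small and with $p=\min(s,2)$ in tuning (a) or $p=s$ in tuning (b). Together with Theorem 5, this gives:

| $\gamma$ | minimax value of $\mathbb E\Vert\check\theta-\theta\Vert_{n,*}^2$ |
|---|---|
| $\gamma>\gamma_s'$ | of exact order $N^{-2s/(2s+1)}$ |
| $\gamma_s<\gamma\le\gamma_s'$ (only if $s>2$) | the same up to a factor $\Delta^{-2\delta}$, for any small $\delta$, under the moment condition in (b) |
| $\gamma<\gamma_s$ | larger than $N^{-2s/(2s+1)}$ by a power of $n$ |

**Model 2: dyadic atoms.** The measure $\nu=\sum_{k\ge0}2^{k+2}(\delta_{2^{-k}}+\delta_{-2^{-k}})$ is used in the simulations of Schmisser (2014). It satisfies A2 and A4 with $H(z)\asymp z^{-1}$. If $T\Delta^{1/(2s)}\to0$, its minimax rate for the loss $|\cdot|_{n,\pi}$, with $\pi$ small, is exactly $(T/\sqrt\Delta)^{-s/(s+1)}$. For a measure of the same index satisfying A5, the minimax rate is $(T/\sqrt{\Delta\ell})^{-s/(2s+1)}$.

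**Remark.** If $H(z)\asymp z^{-\beta}$ and $T\Delta^{1/(2s)}\to0$, the minimax rate of every given $\nu$ lies between $(T\Delta^{-\beta/2})^{-s/(\beta s+1)}$ and $N^{-s/(2s+1)}$, and both ends are attained. We do not describe the rates in between. Nor do we find the exact logarithm in the second row of the table, or the exact rate in the third. The estimators are minima over large sets, and their computation is not studied here.

## 6 Proofs

Let $(\mathcal F_t)$ be the filtration generated by $X_0$, $W$ and $L$. By A2, $H(cz)\asymp H(z)$ for small $z$. Moreover, for $0<z\le1$,

$$\int_{|y|\le z}y^2\nu(dy)\le Cz^2H(z),\qquad \int_{|y|\ge z}|y|\,\nu(dy)\le\sqrt{KH(z)},\qquad \int_0^1H(z\sqrt t)\,dt\le CH(z). \tag{5}$$

We also have $\Delta H(\sqrt\Delta)\le C\Delta^{1-\beta_0/2}\le C\Delta^{4\delta}$.

For $\sqrt\Delta\le z\le\infty$, let $X^z$ solve (1) after the jumps of $L$ of modulus at least $z$ have been deleted, their compensator being kept. It coincides with $X$ until the first such jump, and it is independent of these jumps. The inequalities of Doob and Gronwall give

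$$\mathbb E_x\sup_{t\le M\Delta}|X^z_t-x|^2\le C\Delta(1+x^2). \tag{6}$$

If $x\in A$, $z\le1$ and $a>0$, we also have

$$\mathbb P_x\Big(\sup_{t\le M\Delta}|X^z_t-x|\ge a\Big)\le2e^{-a^2/(32K^2M\Delta)}+\frac{C\Delta}{a^2}\big(\Delta+z^2H(z)\big). \tag{7}$$

To see this, split $X^z-x$ into four terms: the Brownian integral, the drift, the compensator of the deleted jumps and the martingale of small jumps. Apply the exponential martingale inequality to the first. Apply Chebyshev's inequality, with (5) and (6), to the three others.

### 6.1 Proof of Theorem 1

Set $\lambda_u=\Delta H(u)$, $c_1=e^{-2K}/2$, $c_2=2(R+1)e^{2K}$ and $\mathcal R=\{y:c_1u\le|y|\le c_2u\}$. A jump of modulus at least $u$ occurs before time $M\Delta$ with probability at most $M\lambda_u$. Hence (7) gives, for $x\in A$ and $u\le z\le\infty$,

$$\mathbb P_x\Big(\sup_{t\le M\Delta}|X^z_t-x|\ge c_1u\Big)\le C\lambda_u . \tag{8}$$

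The Gaussian variance in the definition of $\psi=\psi_{\tau,v}$ lies in $[\varrho^2/2,\varrho^2]$. If $y\notin\mathcal R$, then $g_0$ is constant within distance $u/2$ of $e^{-\tau}y$. Therefore, for all $j\ge0$,

$$\varrho^j|\partial_y^j\psi|\le C_j,\qquad \varrho^j\big|\partial_y^j(\psi-\mathbf 1_{|y|>c_2u})\big|\le C_j\Delta^{p+1}\quad\text{outside }\mathcal R. \tag{9}$$

Let $g(y)=\mathbb Eg_0(y+\varrho Z)$, so that $\psi(0,y)=g(e^{-\tau}y)$. Define

$$G(a)=\int\big(g(e^az)-g(0)\big)\,\nu(dz).$$

**Lemma 6.** *For $|a|\le3K$, we have $0\le G(a)\le CH(u)$ and $cH(u)\le G'(a)\le CH(u)$.*

*Proof.* The function $g$ is even and non-decreasing in $|y|$, and $|g'|\le1/(Ru)$. By (9), both $g(y)-g(0)$ and $yg'(y)$ are at most $C\mathbf 1_{|y|\ge c_1u}+C\Delta^{p+1}y^2/\varrho^2$. This gives the upper bounds.

For $2u\le|y|\le Ru$ we have $|g'(y)|\ge1/(2Ru)$, hence $yg'(y)\ge1/R$. By A2 and the choice of $R$,

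$$G'(a)\ge\frac{H(2ue^{-a})-H(Rue^{-a})}R\ge\frac{H(2ue^{-a})}{2R}\ge cH(u).\qquad\square$$

**Lemma 7.** *There is a constant $C_v$ such that the expected number of $k\in\mathcal I$ with $|v_k-\sigma^2(x_k)|>C_v\Delta^{\delta/2}$ is at most $C(\Delta^{-5\delta/2}+n\Delta^p)$.*

*Proof.* Let $x\in A$. Splitting the jumps at $\sqrt\Delta$ and using (5) and (6), we get

$$\mathbb E_x\min\Big(2,\frac{|X_\Delta-x-\sigma(x)W_\Delta|}{\sqrt\Delta}\Big)\le C\sqrt\Delta+C\sqrt{\Delta H(\sqrt\Delta)}\le C\Delta^{\delta/2}.$$

So the conditional mean of each cosine is within $C\Delta^{\delta/2}$ of $e^{-\sigma^2(x')/2}$, for any $x'$ in the same interval. The successive visits to an interval are stopping times. By Azuma's inequality, $\hat c$ differs from the average of these conditional means by more than $\Delta^{\delta/2}$ with probability at most $2\exp(-\Delta^{-\delta}/8)$. It remains to sum over the intervals, and to count the first $m_0$ visits to each of them. $\square$

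The next lemma is the main analytic step. It is proved in Section 7.1.

**Lemma 8.** *If $x\in A$, $|\tau|\le2K$, $v\in[0,K^2]$ and $|v-\sigma^2(x)|\le C_v\Delta^{\delta/2}$, then*

$$\Big|\sum_{i=1}^Ma_i\,\mathbb E_x\psi_{\tau,v}(i\Delta,X_{i\Delta}-x)-\Delta G(\theta(x)-\tau)\Big|\le C\lambda_u\,\ell^{3/2}\Delta^{p(1/2-\delta)}.$$

For $k\in\mathcal I$, write

$$U_k(\tau)=\Delta G(\theta(x_k)-\tau)+B_k(\tau)+Z_k(\tau),\qquad Z_k=U_k-\mathbb E(U_k|\mathcal F_{k\Delta}).$$

By (8) and (9), $\sup_\tau|U_k(\tau)|\le V_k$ for a variable $V_k$ with $V_k\le C$ and $\mathbb E(V_k|\mathcal F_{k\Delta})\le C\lambda_u$.

For $h\in\mathcal T$, set

$$d_k=h(x_k)-\bar h-\theta(x_k)+\bar\theta,\qquad d^2(h)=\frac1n\sum_{k\in\mathcal I}d_k^2 .$$

Then $\sum_kd_k=0$ and $|d^2(h)-\|h-\theta\|^2_{n,*}|\le C/n$. Moreover,

$$n\big(\gamma_n(h)-\gamma_n(\theta)\big)=-\sum_{k\in\mathcal I}\int_{\theta(x_k)-\bar\theta}^{h(x_k)-\bar h}U_k(\tau)\,d\tau. \tag{10}$$

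We treat the three parts of $U_k$ in turn. Let $\lambda\in\,]0,1]$ be a constant to be chosen.

**Step 1: the main term.** As $\sum_k d_k=0$, the contribution of $G$ to (10) equals

$$\Delta\sum_k\int_0^{d_k}\big(G(\bar\theta)-G(\bar\theta-a)\big)\,da .$$

By Lemma 6, it lies between $cN_ud^2(h)$ and $CN_ud^2(h)$.

**Step 2: the bias.** Let $e_k=\sup_\tau|B_k(\tau)|/\lambda_u$. We always have $e_k\le C$. Since $v_k$ is $\mathcal F_{k\Delta}$-measurable, Lemma 8 gives $e_k^2\le C\Delta^{p(1-3\delta)}$, except for the indices counted in Lemma 7.

The contribution of $B_k$ is at most $\lambda N_ud^2(h)+\lambda^{-1}\lambda_u\sum_ke_k^2$ in absolute value. As $\lambda_u\le C\Delta^{4\delta}$,

$$\mathbb E\,\lambda_u\sum_ke_k^2\le C+CN_u\Delta^{p(1-3\delta)}.$$

**Step 3: the noise.** The means $\bar h$ and $\bar\theta$ are not adapted, so we first replace them by points $c,c'$ of a grid of $[-K,K]$ with mesh $1/N_u$. Set

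$$z_k=\mathbf 1_{k\in\mathcal I}\int_{\theta(x_k)-c'}^{h(x_k)-c}Z_k(\tau)\,d\tau,\qquad D_k=\mathbf 1_{k\in\mathcal I}\,\big(h(x_k)-c-\theta(x_k)+c'\big).$$

The variable $z_k$ is bounded and $\mathcal F_{(k+M)\Delta}$-measurable. Given $\mathcal F_{k\Delta}$, it is centred with variance at most $C\lambda_uD_k^2$. Hence

$$\mathbb E(e^{\pm\lambda z_k}|\mathcal F_{k\Delta})\le e^{C\lambda^2\lambda_uD_k^2}.$$

Iterate this inequality along each residue class modulo $M$, and apply Hölder's inequality. We obtain

$$\mathbb E\exp\Big(\frac1M\sum_k\big(\pm\lambda z_k-C\lambda^2\lambda_uD_k^2\big)\Big)\le1 .$$

Multiply these exponentials by $e^{-w(h)}$, and sum over $h$, $c$, $c'$ and the sign. Let $\zeta$ be the logarithm of one plus this sum. Then $\mathbb E\zeta\le C\ln N_u$ and, for all $h,c,c'$,

$$\Big|\sum_kz_k\Big|\le C\lambda\lambda_u\sum_kD_k^2+\frac M\lambda\big(w(h)+\zeta\big).$$

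Now take for $c,c'$ the grid points nearest to $\bar h,\bar\theta$. We have $\lambda_u\sum_k D_k^2\le2N_ud^2(h)+8/N_u$. The rounding changes the noise term by at most $2N_u^{-1}\sum_{k\in\mathcal I}(V_k+C\lambda_u)$, which has bounded expectation.

**Step 4: conclusion.** Choose $\lambda$ small enough and set $\kappa_0=M/\lambda$. There is a variable $\zeta'$ with $\mathbb E\zeta'\le C(\ln N_u+N_u\Delta^{p(1-3\delta)})$ such that, for all $h\in\mathcal T$,

$$cN_ud^2(h)-\kappa_0w(h)-\zeta'\le n\big(\gamma_n(h)-\gamma_n(\theta)\big)\le CN_ud^2(h)+\kappa_0w(h)+\zeta'.$$

By definition of $\hat\theta$, it follows that $cN_ud^2(\hat\theta)\le CN_ud^2(h)+2\kappa w(h)+2\zeta'$. Taking expectations ends the proof. $\square$

### 6.2 Proofs of Corollary 2 and Proposition 3

Given $j$, let $i=\lfloor js\rfloor$. Then $\mathcal H_s\subset2\mathcal H_{i/j}$ and $j/(i/j)\le j/s+1$. So some $h$ in the Hölder family satisfies $\|h-\theta\|_\infty\le2^{-j}$ and $w(h)\le C2^{j/s}$. Take $2^j\asymp N_u^{s/(2s+1)}$. By A2, $N_u\asymp N$ in case (a), and $N_u\ge c\Delta^{2\delta}N$ in case (b). This proves Corollary 2.

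For Proposition 3, let $x\in A$ and $\phi(y)=(y^2-u^2)_+$. By (6), $X_\Delta-x$ differs from $\sigma(x)W_\Delta+\xi(x)L_\Delta$ by $O(\Delta)$ in $L^2$. Since $|\phi'(y)|\le2|y|$, this substitution changes the mean of $\phi$ by $O(\Delta^{3/2})$. Separating the cases $|y|\le u/2$ and $|y|>u/2$, we find

$$|\mathbb E\phi(\sigma(x)W_\Delta+y)-y^2|\le C\min(y^2,u^2)+C\Delta^2 .$$

By (5), $\mathbb E\min(L_\Delta^2,u^2)\le C\Delta u^2H(u)$. Thus, when $x_k\in A$,

$$\mathbb E(S_k|\mathcal F_{k\Delta})=\xi^2(x_k)+O\big(\sqrt\Delta+u^2H(u)\big).$$

We also have $\mathbb E(S_k^2|\mathcal F_{k\Delta})\le C/\Delta$. Therefore $E=n^{-1}\sum_k(S_k-\xi^2(x_k))$ satisfies $\mathbb EE^2\le C(1/T+\Delta+u^4H^2(u))$.

Let $c$ achieve the minimum in $\|\hat\theta-\theta\|_{n,*}$. On $\Omega_\pi$, the ratio in the definition of $\hat\xi^2$ is within $C_\pi(|E|+\|\hat\theta-\theta\|_{n,*})$ of $e^{-2c}$. The result follows. $\square$

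### 6.3 Proof of Theorem 4

**Lemma 9.** *For every $\delta_0>0$ there is $C_1$ with the following property. Let $z_1=C_1\sqrt\Delta/\varepsilon$. For $\Delta$ small enough, $x\in A$ and $z\ge z_1$,*

$$\Delta H(ze^{\varepsilon})-\delta_0\Delta H(z_1)\le\mathbb P_x\big(|X_\Delta-x|\ge\xi(x)z\big)\le\Delta H(ze^{-\varepsilon})+\delta_0\Delta H(z_1).$$

*Proof.* Let $\alpha\le1/2$, and call a jump of $L$ large if its modulus is at least $\alpha z_1$. The probability of two large jumps before time $\Delta$ is $o(\Delta H(z_1))$. By (7) with $M=1$, the probability that there is no large jump and that $|X_\Delta-x|\ge z_1/K$ is at most $(C\alpha^{2-\beta_0}+o(1))\Delta H(z_1)$.

Now suppose that there is exactly one large jump, of size $y$, at time $S$. Then $X_\Delta-x=\xi(x)y+E$, where

$$E=(X_{S^-}-x)+\big(\xi(X_{S^-})-\xi(x)\big)y+(X_\Delta-X_S).$$

By (6), the conditional second moment of $E$ is at most $C\Delta(1+y^2)$. So

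$$|E|\le\varepsilon\max(|y|,z)/(4K),$$

except with conditional probability $C(C_1^{-2}+\Delta/\varepsilon^2)$. When this inequality holds, $|X_\Delta-x|\ge\xi(x)z$ if $|y|\ge ze^\varepsilon$, and $|X_\Delta-x|<\xi(x)z$ if $|y|<ze^{-\varepsilon}$.

For $z'\ge\alpha z_1$, the probability that there is exactly one large jump, of modulus at least $z'$, equals $e^{-\Delta H(\alpha z_1)}\Delta H(z')$. Finally, $H(\alpha z_1)\le K\alpha^{-\beta_0}H(z_1)$. It suffices to choose $\alpha$ small, and then $C_1$ large. $\square$

Set $\lambda_*=\Delta H(z_*)$. As $z_*=e^{5K}z_1$, we can fix $C_1$ so that the error term in Lemma 9 is at most $\lambda_*/(10K)$.

Each indicator counted in $F_B(h,c)$ has conditional mean at most $C\lambda_*$. By Bernstein's inequality for martingales, the number of exceedances deviates from its compensator by more than $\pi n\lambda_*/(20K)$ with probability at most $2e^{-c\pi^2n\lambda_*}$. There are at most $\exp(C\varepsilon^{-1/s})$ triples $(h,B,c)$.

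For $C_2\ge e^{5K}C_1$, (4) gives $n\lambda_*\ge K^{-1}C_2^{1/s}\varepsilon^{-1/s}$. So, for $C_2$ large, the following holds with probability tending to one. For all $h$, all the thresholds $c$ used in $\Gamma$ and all admissible $B$,

$$\Delta H\big(e^{c-\inf_B(\theta-h)+\varepsilon}\big)-\frac{\lambda_*}{5K}\le F_B(h,c)\le\Delta H\big(e^{c-\sup_B(\theta-h)-\varepsilon}\big)+\frac{\lambda_*}{5K}. \tag{11}$$

Choose $h_0\in\mathcal N$ with $\|h_0-\theta\|_\infty\le\varepsilon$. By (11), $\Gamma(h_0)\le2\lambda_*/(5K)$.

Now let $h\in\mathcal N$ satisfy $|h-\theta|_{n,\pi}>10\varepsilon$. Then every interval of length $18\varepsilon$ misses more than $\pi n$ of the values $(h_0-h)(x_k)$, $x_k\in A$. Let $j$ be the largest integer such that $B=\{h_0-h\ge j\varepsilon\}$ is admissible. It follows that $B'=\{h_0-h\le(j-17)\varepsilon\}$ is also admissible.

Let $z_0\in[z_*,1]$ be given by A4. Take $c\in\varepsilon\mathbb Z$ such that $c-(j-6)\varepsilon\le\ln z_0<c-(j-7)\varepsilon$. This value is in the range allowed in $\Gamma$. By (11),

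$$\Gamma(h)\ge\Delta H\big(e^{c-(j-6)\varepsilon}\big)-\Delta H\big(e^{c-(j-15)\varepsilon}\big)-\frac{2\lambda_*}{5K}\ge\Delta\nu(\{\pm z_0\})-\frac{2\lambda_*}{5K}\ge\frac{3\lambda_*}{5K}.$$

Hence $h\ne\tilde\theta$. $\square$

### 6.4 Proof of Theorem 5

Cut $A$ into $D$ equal cells, where $D\to\infty$ and $D\le n$. Let $\varphi$ be smooth and supported in $]0,1[$, with $\int\varphi=0$ and $\varphi=1$ on $[a,1-a]$. The small constant $a$ is chosen below. Let $\varphi_i$ be $\varphi$ rescaled to the $i$-th cell, and let $J_i$ be the image of $[a,1-a]$. For $\omega\in\{-1,1\}^D$, set

$$\theta_\omega=\varepsilon\sum_i\omega_i\varphi_i,\qquad \varepsilon=c_0D^{-s}.$$

For $c_0$ small, $\theta_\omega\in\Theta_s$. Let $P_\omega$ be the law of the observations. In each case we shall check two conditions.

- **(O)** There is $C_*$, independent of $a$ and $c_0$, such that for $n$ large, $\mathbb E_x\#\{1\le k\le n:x_k\in J\}\le C_*n|J|$ for all $\omega$, all $x\in A$ and all intervals $J\subset A$ with $|J|\ge2a/D$.
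- **(K)** There is a law $P_*$ such that $\max_\omega\mathrm{KL}(P_\omega,P_*)\le c_3D$, where $c_3$ is a small enough constant.

**Step 1: (O) and (K) imply that $\varepsilon$ is a lower rate.** If $\theta=0$, then $X_t$ is the sum of a centred Gaussian variable of variance $v\le1/2$ and of an independent centred variable of variance at most $Kv$. Hence $\mathbb P(|X_t|\le1/2)\ge c$ for all $t$. Changing $\theta$ to $\theta_\omega$ moves $X_t$ by $O(\varepsilon)$ in $L^2$, uniformly in $t$. So $P_\omega(x_k\in A)\ge c/2$ for $n$ large.

Let $n_i=\#\{k<n:x_k\in J_i\}$. By (O), we can fix $a$ so that $\sum_i\mathbb En_i\ge cn/4$. By (O) and the Markov property, $\mathbb En_i^2\le C(n/D)^2$. The Cauchy–Schwarz inequality then gives constants $c_4,c_5>0$ such that the set $\mathcal S=\{i:n_i\ge c_4n/D\}$ satisfies $\mathbb E|\mathcal S|\ge c_5D$. Thus the event $\mathcal E=\{|\mathcal S|\ge c_5D/2\}$ has probability at least $c_5/2$.

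Let $\pi=c_4c_5/400$. Given an estimator $\check\theta$, call $\omega$ successful if $|\check\theta-\theta_\omega|_{n,\pi}<\varepsilon/2$. Suppose that $\mathcal E$ holds and that $\omega,\omega'$ are both successful. Then there is $c$ such that $|\theta_\omega-\theta_{\omega'}-c|<\varepsilon$ at all but $2\pi n$ of the design points in $A$.

It follows that $\omega_i-\omega_i'$ takes a single value, $0$, $2$ or $-2$, on 99% of $\mathcal S$. On these indices, $\omega$ is either equal to $\omega'$ or constant. By Hoeffding's inequality, the proportion of successful $\omega$ is at most $3e^{-c_5D/6}$.

Draw $\omega$ uniformly. We apply the inequality $P(E)\ln(1/P'(E))\le\mathrm{KL}(P,P')+\ln2$, where $P$ is the joint law of $\omega$ and the data, and $P'$ is the product of the uniform law and $P_*$. It gives

$$\mathbb P(\mathcal E,\ \omega\text{ is successful})\le\frac{c_3D+\ln2}{c_5D/6-\ln3}\le\frac{c_5}4$$

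for $c_3=c_5^2/30$ and $D$ large. The estimator therefore fails with probability at least $c_5/4$.

**Step 2: statements 1 and 2.** The following lemma is proved in Section 7.2.

**Lemma 10.** *Assume A5. The transition densities under $\theta_\omega$ are at most $C/\sqrt{t\wedge1}$, where $C$ does not depend on $\varphi$. For every starting point, the $\chi^2$-divergence of the law of $X_\Delta$ under $\theta_\omega$ from its law under $\theta=0$ is at most*

$$C\varepsilon^2\,\Delta H(\sqrt{\Delta\ell})\,\min\Big\{1,\ (D\sqrt\Delta)^{-(1-\beta_0/2)}+\Delta H(\sqrt\Delta)+\varepsilon\Big\}^2 .$$

As $T\ge1$, the first bound gives (O). Let $P_*$ be the law of the observations when $\theta=0$. The Kullback–Leibler divergence is at most $n$ times the second bound.

For statement 1, take $D=\lceil N^{1/(2s+1)}\rceil$. The divergence is at most $Cc_0^2D$, so (K) holds for $c_0$ small.

For statement 2, take $D=\lceil N^{1/(2s+1)}\Delta^{\alpha'/s}\rceil$ with $\alpha'\le\alpha/2$. Then $D\sqrt\Delta\ge\Delta^{-\alpha/2}$, so the minimum in Lemma 10 is at most $C\Delta^{c\alpha}$. The divergence is at most $CD\Delta^{2c\alpha-3\alpha'}$, and (K) holds for $\alpha'$ small.

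**Step 3: statement 3, condition (O).** Take $D=\lceil C_3\varepsilon_n^{-1/s}\rceil$ with $C_3$ large. Then $\varepsilon\asymp\varepsilon_n$ and $D\sqrt\Delta\to0$. We take $c_0$ small enough that $\|\theta_\omega\|_\infty\le\varepsilon_n$.

Given an interval $J'$, let $F$ be a convex $C^2$ function with $F''\ge\mathbf 1_{J'}$ and $|F'|\le2|J'|$. The jump part of the generator is non-negative on $F$, and $\mathbb E_x|X_t|\le C$ for $x\in A$. Itô's formula therefore gives

$$\mathbb E_x\int_0^{T+\Delta}\mathbf 1_{J'}(X_t)\,dt\le CT|J'|.$$

By (6), a path starting in $J$ stays in the $C\sqrt\Delta$-neighbourhood $J'$ of $J$ for a time $\Delta$ with probability at least $1/2$. The expected number of visits to $J$ is thus at most $Cn(|J|+\sqrt\Delta)$. This proves (O).

**Step 4: statement 3, condition (K).** The idea is that the Brownian motion hides the effect of $\omega$ on the small jumps, and that each large jump reveals at most one bit.

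Let $\tau_t$ be the time from $t$ to the next observation, and let $H_t=H(\sqrt{\tau_t}/\varepsilon_n)$. Call a jump of $L$ at time $t$ large if its modulus is at least $\sqrt{\tau_t}/\varepsilon_n$, and small otherwise. Let $m_t$ be the integral of $z\,\nu(dz)$ over the large jumps, and let $L^{\mathrm{sm}}$ be the compensated sum of the small jumps. By (5) and (4),

$$m_t^2\le KH_t,\qquad \int_0^TH_t\,dt\le CTH(\sqrt\Delta/\varepsilon_n)\le C\varepsilon_n^{-1/s}.$$

Given a continuous path $W'$ and a sign for each large jump, define $Y$ as follows. We set $Y_0=0$. Between large jumps,

$$dY=-Y\,dt+dW'+dL^{\mathrm{sm}}-m_t\,dt .$$

At a large jump $z$ with sign $\pm$, $Y$ jumps by $z\exp(\pm\varepsilon\sum_i\varphi_i(Y_{t^-}))$. Let $P_*$ be the law of $(Y_{k\Delta})_{k\le n}$ when $W'$ is a Brownian motion and the signs are independent and fair. This law does not depend on $\omega$.

Now let $X$ solve (1) with $\xi=e^{\theta_\omega}$. Give each large jump the sign $\omega_i$ of the cell containing $Y_{t^-}$, or the sign $+$ if $Y_{t^-}\notin A$. Take $dW'=dW+\vartheta_t\,dt$, with

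$$\vartheta_t=(1-\xi(Y_t))\,m_t+(Y_t-X_t)(1-1/\tau_t).$$

Consider a sampling interval at whose start $Y=X$. On it, $V_t=(Y_t-X_t)/\tau_t$ is a martingale. Its increments come from the small jumps, multiplied by $(1-\xi(X_{t^-}))/\tau_t$, and from the large jumps, multiplied by $(\xi(Y_{t^-})-\xi(X_{t^-}))/\tau_t$. By (5),

$$\frac d{dt}\mathbb EV_t^2\le C\Big(\frac{H_t}{\tau_t}+\mathbb EV_t^2\Big).$$

By Gronwall's lemma and Fubini's theorem, $\int\mathbb EV_t^2\,dt\le C\int H_t\,dt$ over the interval. Moreover, $\tau_t^2\,\mathbb EV_t^2\to0$ at its end. By induction, $Y=X$ at all the observation times, and

$$\mathbb E\int_0^T\vartheta_t^2\,dt\le C\int_0^TH_t\,dt .$$

Condition on $L$. The relative entropy of the law of $W+\int\vartheta\,dt$ with respect to the Wiener measure is at most $\frac12\mathbb E(\int\vartheta^2dt\,|\,L)$. This is the standard entropy bound for an adapted drift (see Lehec 2013). The signs add at most $\ln2$ for each large jump. Since $Y$ is a function of $L$, $W'$ and the signs,

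$$\mathrm{KL}(P_\omega,P_*)\le C\int_0^TH_t\,dt\le CD/C_3 .$$

So (K) holds for $C_3$ large. $\square$

## 7 Auxiliary proofs

### 7.1 Proof of Lemma 8

Set $r=\Delta^{1/2-\delta}$ and $\eta=\Delta H(\varrho)$. Let $(\bar z,\bar r)=(\Delta^\delta,\Delta^{\delta/2})$ in case (a), and $(\bar z,\bar r)=(\infty,\Delta^{-\delta})$ in case (b). Then

$$\varrho\le r\le\bar r,\qquad c\Delta\le\lambda_u\le\eta\le C\min(\Delta^{4\delta},\ell\lambda_u).$$

Let $Y=X^{\bar z}$ start from $x$, and let $q=2M+2$. Kunita's inequality (Applebaum 2009, Theorem 4.4.23) bounds $\mathbb E\sup_{t\le M\Delta}|Y_t-x|^q$ by $C\bar z^q$ in case (a), and by $C$ in case (b). Hence

$$\mathbb P\Big(\sup_{t\le M\Delta}|Y_t-x|>\bar r\Big)\le C\Delta^{2(p+1)}. \tag{12}$$

**Step 1: a small operator.** We treat the position $x'$ and the displacement $y$ as separate variables. Let $\partial=\partial_{x'}+\partial_y$ and $m=\int_{|z|>\varrho}z\,\nu(dz)$. By (5),

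$$\frac{\Delta|m|}\varrho\le\frac\Delta\varrho\int_{|z|>\varrho}|z|\,\nu(dz)\le C\sqrt\eta. \tag{13}$$

For a function $F(t,x',y)$, define $\mathcal B=\mathcal C+\mathcal J$ by

$$\mathcal CF=(b-m\xi)\,\partial F+\tfrac12\sigma^2\,\partial^2F-\tfrac v2\,\partial_y^2F,$$

$$\mathcal JF=\int_{|z|<\bar z}\big[F(t,x'+\xi z,y+\xi z)-F-\mathbf 1_{|z|\le\varrho}\,\xi z\,\partial F\big]\nu(dz),$$

where the coefficients are evaluated at $x'$. Suppose that $F$ has bounded derivatives and satisfies (2). Then $F(t,Y_t,Y_t-x)-\int_0^t\mathcal BF$ is a martingale.

Convolve $b$, $\sigma^2$ and $\xi$ with a smooth, compactly supported kernel of order at least $p$ and of bandwidth $r$. By A1 and A3($p$), the regularised coefficients satisfy

$$|\tilde b-b|\le Cr^{p-1},\qquad |\tilde\sigma^2-\sigma^2|+|\tilde\xi-\xi|\le Cr^p,$$

and their derivatives of order $j\ge1$ are $O(r^{1-j})$.

Let $\chi(x')$ be a smooth cut-off at scale $\bar r$, equal to $1$ for $|x'-x|\le\bar r$ and to $0$ for $|x'-x|\ge2\bar r$. Let $\tilde{\mathcal B}=\tilde{\mathcal C}+\tilde{\mathcal J}$ be the operator with regularised coefficients, multiplied by $\chi$. It need not generate a process. We use the norms

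$$\|F\|_k=\max_{i+j\le k}\ \sup_{t,x',y}\ r^i\varrho^j\,|\partial_{x'}^i\partial_y^jF| .$$

We claim that, for $k\le2M$,

$$\Delta\|\tilde{\mathcal C}F\|_k\le C\Delta^{\delta/2}\|F\|_{k+2},\qquad \Delta\|\tilde{\mathcal J}F\|_k\le C\eta\,\|F\|_{k+2}. \tag{14}$$

Indeed, the second-order part of $\tilde{\mathcal C}$ is $\chi$ times

$$\tfrac12(\tilde\sigma^2-v)\partial_y^2+\tilde\sigma^2\big(\partial_y\partial_{x'}+\tfrac12\partial_{x'}^2\big).$$

By Leibniz's rule, the norm of $\Delta\tilde{\mathcal C}$ is at most a constant times

$$\frac\Delta\varrho(1+\bar r+|m|)+\frac\Delta{\varrho^2}\Big(r+\sup_{\chi\ne0}|\tilde\sigma^2-v|\Big)+\frac\Delta{r\varrho}.$$

This is $O(\Delta^{\delta/2})$. We use (13) for the first term. For the second, we use the assumption on $v$ in case (a), and $\Delta/\varrho^2=\Delta^{2\delta}$ in case (b).

For $\tilde{\mathcal J}$, apply Taylor's formula when $|z|\le\varrho$. By the chain rule, each derivative $r\partial_{x'}$ costs at most a factor $C(1+r|z|/\varrho)$. The norm of $\Delta\tilde{\mathcal J}$ is thus at most

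$$C\Delta\int_{|z|<\bar z}\min(1,z^2/\varrho^2)\,(1+r|z|/\varrho)^k\,\nu(dz)\le C\eta .$$

Here we used $r\bar z\le\varrho$ in case (a). In case (b) we used $r=\varrho$ and the moment condition. This proves (14).

**Step 2: a polynomial expansion.** Regard $\psi=\psi_{\tau,v}$ as a function of $(t,x',y)$ that does not depend on $x'$, and set $\psi_j=\tilde{\mathcal B}^j\psi$. The coefficients of $\tilde{\mathcal B}$ depend only on $x'$. So $\tilde{\mathcal B}$ commutes with $\partial_t$ and $\partial_y$, and *every $\psi_j$ satisfies (2)*.

Fix $t_0=i\Delta\le M\Delta$ and let

$$\Psi=\sum_{j=0}^M\frac{(t_0-t)^j}{j!}\,\psi_j .$$

By Itô's formula,

$$\mathbb E\psi(t_0,Y_{t_0}-x)=\sum_{j=0}^M\frac{t_0^j}{j!}\psi_j(0,x,0)+\mathbb E\int_0^{t_0}\Big[(\mathcal B-\tilde{\mathcal B})\Psi+\frac{(t_0-t)^M}{M!}\psi_{M+1}\Big](t,Y_t,Y_t-x)\,dt. \tag{15}$$

By (9) and (14), the term in $\psi_{M+1}$ contributes $O(\Delta^{(M+1)\delta/2})=O(\Delta^{p+1})$.

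**Step 3: the regularisation error.** Expand $(\tilde{\mathcal C}+\tilde{\mathcal J})^j$. By (14), the products that contain $\tilde{\mathcal J}$ contribute $O(\eta)$ to $\|\Psi\|_2$. The other products are differential operators. Their contributions to $\partial\Psi$ and $\partial^2\Psi$ involve only the values $\partial_y^l\psi(t,y)$ with $l\ge1$. So (9) gives

$$\varrho|\partial\Psi|+\varrho^2|\partial^2\Psi|\le C(\mathbf 1_{y\in\mathcal R}+\eta). \tag{16}$$

Suppose first that $|x'-x|\le\bar r$. By (13) and (16),

$$\Delta|(\mathcal C-\tilde{\mathcal C})\Psi|\le Cr^p(\mathbf 1_{y\in\mathcal R}+\eta).$$

Differentiating with respect to the jump coefficient, we also get

$$\Delta|(\mathcal J-\tilde{\mathcal J})\Psi|\le Cr^p\Delta\sup_\zeta\int|z|\,\big|\partial\Psi(t,x'+\zeta z,y+\zeta z)-\mathbf 1_{|z|\le\varrho}\,\partial\Psi(t,x',y)\big|\,\nu(dz),$$

where $\zeta$ lies between $\xi(x')$ and $\tilde\xi(x')$. The jumps $|z|\le\varrho$ contribute at most $Cr^p\eta$. For the others we use (16) and (13), noting that $y+\zeta z\in\mathcal R$ implies $|z|\le C(u+|y|)$. Altogether,

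$$\Delta|(\mathcal B-\tilde{\mathcal B})\Psi|\le Cr^p\Big(\mathbf 1_{y\in\mathcal R}+\eta\sqrt\ell+\eta\frac{|y|}\varrho\Big).$$

If $|x'-x|>\bar r$, we simply bound the left-hand side by $C(1+|x'|)$.

By (6), (8) and (12), the integral in (15) is $O(r^p\eta\sqrt\ell)=O(r^p\ell^{3/2}\lambda_u)$.

Now multiply (15) by $a_i$, sum over $i$ and use (3). Apart from $\psi(0,0)=O(\Delta^{p+1})$, only the term $\Delta\psi_1(0,x,0)$ of the polynomial remains. Let $\Lambda=H(\bar z)$, with $\Lambda=0$ in case (b). Since $g'(0)=0$, (9) gives

$$\Delta\psi_1(0,x,0)=\Delta G(\ln\tilde\xi(x)-\tau)-\Delta\Lambda+O(\Delta^{p+1}).$$

By Lemma 6, replacing $\tilde\xi$ by $\xi$ costs $O(\lambda_ur^p)$. Hence

$$\sum_ia_i\,\mathbb E\psi(i\Delta,Y_{i\Delta}-x)=\Delta G(\theta(x)-\tau)-\Delta\Lambda+O(r^p\ell^{3/2}\lambda_u). \tag{17}$$

In case (b) we have $Y=X$, and the proof is complete.

**Step 4: the deleted jumps in case (a).** Let $S$ be the first time at which $L$ has a jump of modulus at least $\bar z$. We have $\Delta\Lambda\le\min(\lambda_u,Kr^2)$.

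Condition on $S\le t_0$. By (6), $|X_{S^-}-x|\le\bar z/(2K)$ except with probability $C\Delta/\bar z^2=Cr^2$. In that case $|X_S-x|\ge\bar z/(2K)$. By (6) and the strong Markov property, we then have $|X_{t_0}-X_S|\le|X_S-x|/2$, again except with probability $Cr^2$. This implies $|X_{t_0}-x|>c_2u$, so that $\psi(t_0,X_{t_0}-x)=1+O(\Delta^{p+1})$.

Since $Y$ is independent of $S$,

$$\mathbb E\psi(t_0,X_{t_0}-x)=e^{-\Lambda t_0}\,\mathbb E\psi(t_0,Y_{t_0}-x)+(1-e^{-\Lambda t_0})\big(1+O(r^2)\big).$$

By (8) and (9), $\mathbb E\psi(t_0,Y_{t_0}-x)=O(\lambda_u)$. The right-hand side therefore equals

$$\mathbb E\psi(t_0,Y_{t_0}-x)+\Lambda t_0+O(\lambda_ur^2).$$

By (3), the terms $\Lambda t_0$ add up to $\Delta\Lambda$, which cancels the term $-\Delta\Lambda$ in (17). Since $p\le2$, we have $r^2\le r^p$, and the lemma follows. $\square$

### 7.2 Proof of Lemma 10

**Step 1: an envelope.** By A5, $f(z')\ge(z/z')^Kf(z)$ for $z'\ge z>0$. In particular, $zf(z)\le CH(z)$. Conversely, for small $z$, A2 gives $H(z)\le2(H(z)-H(Rz))\le Czf(z)$. Thus $zf(z)\asymp H(z)$ on $]0,1]$.

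For $t\le1$, define the probability density

$$q_t(y)=\frac{f(\sqrt t+|y|)}{H(\sqrt t)}.$$

It satisfies $c\,t^{-1/2}(1+|y|/\sqrt t)^{-K}\le q_t(y)\le Ct^{-1/2}$. Moreover,

$$q_r*q_t\le Cq_{r+t}\qquad(r+t\le1). \tag{18}$$

To see this, assume $r\le t$, so that $q_t\asymp q_{r+t}$, and consider $\int q_r(z)q_t(y-z)\,dz$. If $|y|\le2\sqrt t$ or $|z|\le|y|/2$, then $q_t(y-z)\le Cq_t(y)$. Otherwise $q_r(z)\le Cq_t(y)$, because $H(\sqrt r)\ge H(\sqrt t)$. This proves (18).

Let $\phi$ be a centred Gaussian density whose variance lies in $[t,e^2t]$. Then $t^{j/2}|\phi^{(j)}|\le C_jq_t$. Use Taylor's formula and (5) for $|z|\le\sqrt t$. For $|z|>\sqrt t$, use $f(z)\le CH(\sqrt t)q_t(z)$ and (18). We obtain, for $j=0,1$,

$$\int\big|\phi^{(j)}(y+z)+\phi^{(j)}(y-z)-2\phi^{(j)}(y)\big|\,f(z)\,dz\le Ct^{-j/2}H(\sqrt t)\,q_t(y). \tag{19}$$

**Step 2: the perturbation series.** The process $Y_t=e^tX_t$ has generator $\frac12e^{2t}\partial_y^2+\mathcal K_t$, where

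$$\mathcal K_tF(y)=\frac12\int\big[F(y+z)+F(y-z)-2F(y)\big]\,k\big(t+\theta(e^{-t}y),z\big)f(z)\,dz$$

and $k(w,z)=e^{-w}f(e^{-w}z)/f(z)$. For $|w|\le2$, the function $k$ is bounded above and below, and its first two derivatives in $w$ are bounded.

Let $\phi_{r,t}$ be the centred Gaussian density with variance $(e^{2t}-e^{2r})/2$. Let $K_{r,t}(y',y)$ be the value at $y'$ of $\mathcal K_r[\phi_{r,t}(y-\cdot)]$. By (19),

$$|K_{r,t}(y',y)|\le CH(\sqrt{t-r})\,q_{t-r}(y-y').$$

Itô's formula shows that $Y_t$, started from $x$, has the density

$$p_t^\theta(y)=\phi_{0,t}(y-x)+\int_0^t\mathbb E\,K_{r,t}(Y_r,y)\,dr .$$

We iterate this identity. Set $\eta_t=\int_0^tH(\sqrt r)\,dr\asymp tH(\sqrt t)$. By (18) and induction, the term with $j$ kernels is at most $C(C\eta_t)^jq_t(y-x)$. The remainder has total mass at most $(C\eta_t)^j$.

The series therefore converges to $p_t^\theta$ for $t$ smaller than a constant, and $p_t^\theta\le Cq_t(\cdot-x)\le C/\sqrt t$. The Markov property extends the density bound to all $t$.

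Now take $t=\Delta$, and write $\eta=\eta_\Delta$ and $q=q_\Delta(\cdot-x)$. Each term of the series is multilinear in $k$. Changing one factor at a time gives

$$|p_\Delta^0-\phi_{0,\Delta}(\cdot-x)|\le C\eta\,q,\qquad |p^{\theta_\omega}_\Delta-p^0_\Delta|\le C\varepsilon\eta\,q. \tag{20}$$

**Step 3: the gain from oscillation.** The terms with $j\ge2$ contribute at most $C\varepsilon\eta^2q$ to the second difference in (20). In the term with $j=1$, write

$$k(r+\theta,z)-k(r,z)=\theta\,\partial_wk(r,z)+O(\varepsilon^2).$$

The last part contributes at most $C\varepsilon^2\eta\,q$. There remains

$$\int_0^\Delta\!\!\int\phi_{0,r}(y'-x)\,\theta_\omega(e^{-r}y')\,F_r(y-y')\,dy'\,dr,$$

for a function $F_r$ which, by (19), satisfies

$$|F_r|+\sqrt{\Delta-r}\,|F_r'|\le CH(\sqrt{\Delta-r})\,q_{\Delta-r}.$$

Since $\int\varphi=0$, the function $\theta_\omega$ has a primitive bounded by $C\varepsilon/D$. Estimating the inner integral directly, or after an integration by parts, we bound it by

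$$C\varepsilon\min\Big(1,\frac1{D\sqrt{r\wedge(\Delta-r)}}\Big)H(\sqrt{\Delta-r})\,q(y).$$

We use $\min(1,z)\le z^{1-\beta_0/2}$ and A2, and integrate in $r$. The result is at most $C\varepsilon(D\sqrt\Delta)^{-(1-\beta_0/2)}\eta\,q$. Hence

$$|p^{\theta_\omega}_\Delta-p^0_\Delta|\le C\varepsilon\,\mathfrak m\,\eta\,q,$$

where $\mathfrak m$ is the minimum in the statement of Lemma 10.

**Step 4: the divergence.** Let $y_0=c\sqrt{\Delta\ell}$, with $c^2<(2-\beta_0)/2$. If $|y-x|\le y_0$, then

$$\phi_{0,\Delta}(y-x)\ge c'\Delta^{(c^2-1)/2}\ge2\sqrt\eta\,q(y).$$

By (20), $p^0_\Delta\ge\sqrt\eta\,q$ on this set.

When $\theta=0$, the process $Y$ has independent increments. Its jumps larger than $\sqrt\Delta$ before time $\Delta$ form a Poisson process with total mass $O(\eta)$ and intensity at least $c'\Delta f$. The rest of the increment is independent and centred, with variance $O(\Delta)$. Keeping only the event that there is exactly one such jump, we get $p^0_\Delta\ge c'\eta\,q$ for $|y-x|>y_0$.

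Since $\int_{|y-x|>y_0}q\le H(y_0)/H(\sqrt\Delta)$, we conclude that

$$\int\frac{(p_\Delta^{\theta_\omega}-p^0_\Delta)^2}{p^0_\Delta}\le C\varepsilon^2\mathfrak m^2\big(\eta^{3/2}+\Delta H(y_0)\big)\le C\varepsilon^2\mathfrak m^2\,\Delta H(\sqrt{\Delta\ell}).$$

The last step uses $\eta\le C\ell\,\Delta H(\sqrt{\Delta\ell})$ and $\ell\sqrt\eta\to0$. $\square$
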